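\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Acyclicity and uniqueness for product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlsen, Kwa\'sniewski and Ortega showed that, under a liminality assumption, Cuntz--Krieger uniqueness for a $C^*$-correspondence is equivalent to the absence of cycles. We prove such an equivalence for product systems with arbitrary coefficient algebras over all submonoids of a large class of groups. The class contains abelian, nilpotent, hyperbolic, right-angled Artin and braid groups. Our cycles are defined using only the multiplication and the inner products of the system.

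The result is sharp among finitely generated complex linear groups: it holds for such a group precisely when the group has no non-trivial amenable ICC subgroup. Without this restriction, faithfulness of a representation can still be tested on virtually abelian subgroups. Relative algebras are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

A uniqueness theorem, in the tradition of \cite{CK}, says that a representation of a $C^*$-algebra given by generators and relations is faithful once it is faithful on the coefficients. For the relative Cuntz--Pimsner algebra $\OO(J,X)$ of a $C^*$-correspondence $X$, Carlsen, Kwa\'sniewski and Ortega \cite[Theorem 1.1]{CKO} found the exact obstruction when the ideal $X(J)$ is liminal. Uniqueness is then equivalent to $J$-acyclicity of $X$, and to topological freeness of a dual graph. For general coefficients, a sufficient condition was later given in \cite{ET}, and simplicity was characterised in \cite{MS} under fullness, faithfulness and countability assumptions.

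A correspondence is a product system over $\N$. Sehnem \cite{Se1,Se2} associated a reduced covariance algebra $\OO_X$ to every product system $X$ over a submonoid $P$ of a group $G$. Sufficient conditions for uniqueness are known for regular systems over Ore monoids \cite{KSz}, and the system with trivial one-dimensional fibres is treated in \cite{LaS}. Since $P=G$ is allowed, the problem contains the ideal intersection problem for reduced crossed products. For arbitrary coefficients this was solved for abelian groups in \cite{OP} (see \cite{KM} for Fell bundles), for FC-groups in \cite{GU}, and for FC-hypercentral groups by Kennedy, Kroell and Sehnem \cite{KKS}. All these groups are amenable. For commutative coefficients and general groups see \cite{Kaw,HK,BK}.

Two new phenomena occur beyond $\N$. Periodicity may be cancelled by a twist, as in the irrational rotation algebras, or by non-amenability, as in $C^*_r(\mathbb F_2)$. Our notion of a cycle (Definition~\ref{def:Xcycle}) accounts for both. Roughly, a cycle is a pair of vectors of different degrees that no common continuation separates, that carries no twist, and whose degree has a locally finite conjugacy class.

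Call a group \emph{tame} if it embeds in a finitely generated subgroup of some $GL_n(\C)$, or if all its amenable subgroups are virtually polycyclic. A group is ICC if all its non-trivial conjugacy classes are infinite. Call a group \emph{admissible} if it is FC-hypercentral, or if it is tame and has no non-trivial amenable ICC subgroup. In particular, $G$ is admissible if its amenable subgroups are finitely generated and virtually nilpotent. This covers hyperbolic groups, finitely generated right-angled Artin groups, braid groups, mapping class groups, and all subgroups of finite products of these.

\begin{thm}\label{thm:main}
Let $P$ be a submonoid of an admissible group, and let $X$ be a product system over $P$ with coefficient algebra $A$. The following are equivalent:
\begin{enumerate}
\item every representation of $\OO_X$ that is injective on $A$ is injective;
\item $X$ is acyclic;
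\item every non-zero regular ideal of $\OO_X$ has non-zero intersection with $A$.
\end{enumerate}
\end{thm}

There is no assumption on $A$ or on the ideal structure of $P$, and $X$ need not be full, faithful, proper or compactly aligned. The theorem is false for general groups. Among tame groups we determine its exact range, and what survives outside that range.

\begin{thm}\label{thm:sharp}
Let $G$ be a tame group.
\begin{enumerate}
\item Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} are equivalent for all product systems over all submonoids of $G$ if and only if $G$ has no non-trivial amenable ICC subgroup.
\item For every such product system, a representation of $\OO_X$ is injective if it is injective on the subalgebra with degrees in $M$, for each virtually abelian subgroup $M\le G$.
\end{enumerate}
\end{thm}

Both theorems have versions for all reduced $G$-graded $C^*$-algebras, and hence for Toeplitz and relative algebras (Theorem~\ref{thm:uniq} and Corollary~\ref{cor:graded}). For $P=\N$ we recover the equivalence of uniqueness and $J$-acyclicity from \cite{CKO}, assuming only that $J$ is of Type~I. No criterion in terms of a dual graph is possible over $\N^2$ (Example~\ref{ex:rotation}), but we obtain a topological criterion over torsion-free hyperbolic groups. We do not determine the range of Theorem~\ref{thm:main} among groups that are not tame.

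The closest earlier result is that of \cite{KKS}, where the analogues of (1) and (3) are shown to be equivalent for crossed products by FC-hypercentral groups. From \cite{KS,GU,KKS} we take the use of equivariant pseudo-expectations, and the idea that the obstruction is an almost invariant intertwiner with a locally finite conjugacy class. The orthogonality argument along an FC-central series goes back to work on traces, see \cite{BO}. Our use of Zariski closures of boundary stabilisers follows \cite{BKKO}. Theorem~\ref{thm:sharp}(2) is an analogue of Zalesskii's intersection theorem for solvable group rings \cite[Chapter 9]{Pas}.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:cycles} defines cycles. Section~\ref{sec:groups} contains the group theory. In Section~\ref{sec:uniq} we construct cycles in graded algebras when uniqueness fails, and in Section~\ref{sec:nec} we prove the converse. Section~\ref{sec:transfer} carries these results over to product systems. Applications and the proof of sharpness are in Section~\ref{sec:appl}.

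\section{Preliminaries}\label{sec:prelim}

Groups are discrete, with identity $e$, and $C_G(g)$ is the centraliser of $g$. Products of subspaces denote closed linear spans. An ideal $K$ is \emph{regular} if $K=K^{\perp\perp}$. Two subalgebras \emph{meet} if their intersection is non-zero. A subalgebra \emph{detects ideals} if it meets every non-zero ideal.

\subsection{Graded algebras and duality.}

A \emph{graded algebra} over $G$ will always mean the reduced cross-sectional $C^*$-algebra $B$ of a Fell bundle $(B_g)_{g\in G}$, see \cite{Ex}. It has a faithful conditional expectation $E$ onto its \emph{core} $B_e$. For $H\le G$ let $B(H)$ be the closed span of the $B_h$, $h\in H$.

We recall the duality of \cite{Q,Ab}. Let $\e_{s,t}$ be the matrix units of $\K=\K(\ell^2G)$. Let $R\subseteq B\otimes\K$ be the closed span of the spaces $B_{st^{-1}}\otimes\e_{s,t}$. The unitaries $u_g=\sum_s1\otimes\e_{s,sg}$ implement an action $\alpha$ on $R$, and
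$$B\otimes\K=R\rtimes_rG.$$
We identify $B$ with the corner $B\otimes\e_{e,e}$, so that $B_g=\e_{e,e}Ru_g\e_{e,e}$. The canonical expectation of any reduced crossed product is also denoted by $E$. Put $R^\dagger=R+\C1\subseteq M(R)$.

\begin{lem}\label{lem:cut}
If $H\le G$ and $K$ is a non-zero ideal of $R^\dagger\rtimes_rH$, then $u_tKu_t^*$ meets $B(tHt^{-1})$ for some $t\in G$.
\end{lem}

\begin{proof}
Take $0\ne c\in K_+$. Since $R$ is essential in $R^\dagger$, there are $t$ and $a\in\e_{t,t}R$ with $aE(c)a^*\neq0$. As $u_t\e_{t,t}u_t^*=\e_{e,e}$, the element $u_taca^*u_t^*$ is as required.
\end{proof}

\subsection{Two completions.}

Let $\M\supseteq R^\dagger$ be the $G$-injective envelope of Hamana \cite{Ha}. We abbreviate ``unital completely positive'' to ucp. We use the following properties.
\begin{itemize}
\item[(I1)] For every $C\le G$, $C$-equivariant ucp maps into $\M$ extend equivariantly along unital inclusions of $C$-$C^*$-algebras. (This passes from $G$ to $C$ because $\M$ is an equivariant retract of $\ell^\infty(G,\M)$.)
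\item[(I2)] The identity is the only $G$-equivariant ucp map $\M\to\M$ fixing $R^\dagger$ pointwise.
\item[(I3)] $\M$ is an $AW^*$-algebra. So its centre is $C(Y)$ with $Y$ extremally disconnected, and $\M=\prod_i\chi_i\M$ for orthogonal central projections $\chi_i$ with supremum $1$, see \cite[\S10]{Ber}.
\end{itemize}
The stabilisers $G_y$, $y\in Y$, are amenable, cf.\ \cite{KS}. Indeed, by (I1) the identity of $\M$ extends to an equivariant ucp map $\ell^\infty(G)\otimes\M\to\M$. This is an $\M$-bimodule map, so it sends $\ell^\infty(G)$ into $C(Y)$. Evaluation at $y$ gives a $G_y$-invariant mean on $G$.

Let $\NN=\prod_{[\pi]\in\widehat R}\mathcal B(H_\pi)$ be the atomic part of $R''$. It contains $R$, and $\alpha$ extends to it. Strong limits in $\NN\rtimes_rG$ refer to the regular representation built from a faithful normal representation of $\NN$. For a $C^*$-subalgebra $D\subseteq B_e$, let $1_D\in\NN$ be the strong limit of an approximate unit of $D$, and let $z_D$ be its central support. By Kaplansky's theorem, the unit ball of $D'B_hD$ is strongly dense in that of $1_{D'}\NN u_h1_D$. In particular,
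\begin{equation}\label{eq:support}
D'B_hD\ne0\iff z_{D'}\,\alpha_h(z_D)\neq0.
\end{equation}

\subsection{Product systems.}

A \emph{product system} over a submonoid $P\subseteq G$ is a family $(X_p)_{p\in P}$ of non-degenerate $C^*$-correspondences over $A=X_e$. It has an associative multiplication that extends the module actions and induces isomorphisms $X_p\otimes_AX_q\cong X_{pq}$. We put $X_g=0$ for $g\notin P$. A \emph{vector} is an element of some $X_p$, and vectors in different fibres have inner product $0$. For a hereditary subalgebra $D\subseteq A$, let $X_p(D)$ be the ideal $\langle X_p,DX_p\rangle$.

The Fock algebra of $X$ is generated by the operators of left multiplication by vectors on $\bigoplus_pX_p$. We need two facts about the reduced covariance algebra $\OO_X$, both from \cite[Theorem 3.10]{Se1} and \cite[Theorem 5.1]{Se2}.
\begin{itemize}
\item[(S1)] $\OO_X$ is a quotient of the Fock algebra in which $A$ embeds. It is a graded algebra over $G$ in which $X_p$ has degree $p$.
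\item[(S2)] Every ideal of $\OO_X$ that meets the core meets $A$.
\end{itemize}
For $P=\N$ this is Katsura's Cuntz--Pimsner algebra \cite{Ka}.

\section{Cycles in product systems and graded algebras}\label{sec:cycles}

For vectors $\xi,\eta$ define the $A$-valued function
$$[\xi,\eta](\theta,\theta')=\langle\xi\theta,\eta\theta'\rangle$$
on pairs of vectors $\theta,\theta'$ of norm at most one. We give such functions the supremum norm. Thus $\|[\xi,\eta]\|$ measures how close $\xi$ and $\eta$ are to having a common extension.

\begin{defn}\label{def:Xcycle}
Let $0<\eps<1$ and $m\geq1$. An \emph{$\eps$-cycle of width $m$ in $X$} consists of distinct $p,q\in P$, contractions $\xi\in X_p$ and $\eta\in X_q$, and a non-zero hereditary subalgebra $D\subseteq A$, such that the following hold with $g=p^{-1}q$.
\begin{itemize}
\item[(X1)] The element $g$ has at most $m$ conjugates under the group $L_D$ generated by $\{rs^{-1}:X_r(D)\cap X_s(D)\ne0\}$.
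\item[(X2)] $\|[\xi\zeta,\eta\zeta]\|\ge(1-\eps)\|\zeta\|^2$ for all $r\in P$ and $\zeta\in DX_r$.
\item[(X3)] $\|[\xi\zeta,\eta\zeta]-[\xi\zeta',\eta\zeta']\|\le\eps$ for all contractions $\zeta\in DX_r$ and $\zeta'\in DX_s$ with $\langle\zeta,\zeta\rangle=\langle\zeta',\zeta'\rangle$ and $rs^{-1}\in C_G(g)$.
\end{itemize}
It is a \emph{cycle} if $36m\sqrt\eps<1$. We call $X$ \emph{acyclic} if it has no cycles.
\end{defn}

The constant is unimportant. Over an admissible group, our proofs show that a single cycle yields $\eps$-cycles of a fixed width for every $\eps$. For paths in a higher-rank graph, (X2) is the failure of the aperiodicity condition of \cite{LS}. Condition (X1) is automatic for abelian $G$. The role of (X3) is shown by the next example.

\begin{ex}\label{ex:rotation}
Let $P=\N^2$ and $X_p=\C\delta_p$, with $\delta_p\delta_q=\omega(p,q)\delta_q\delta_p$ for $\omega(p,q)=\exp(2\pi i\vartheta(p_1q_2-p_2q_1))$. Then $[\delta_p\delta_r,\delta_q\delta_r]=\omega(q-p,r)[\delta_p,\delta_q]$. Conditions (X1) and (X2) hold for all pairs $\delta_p,\delta_q$. For small $\eps$, condition (X3) says that $\omega(q-p,\cdot)$ is trivial. So $X$ is acyclic exactly when $\vartheta$ is irrational, that is, when the rotation algebra $\OO_X$ is simple. The graphs dual to the fibres do not depend on $\vartheta$.
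\end{ex}

\begin{defn}\label{def:Bcycle}
An \emph{$\eps$-cycle of width $m$} in a graded algebra $B$ is a triple $(g,D,b)$, where $g\neq e$, $D$ is a non-zero hereditary subalgebra of $B_e$, and $b\in B_g$ is a contraction, such that:
\begin{itemize}
\item[(B1)] there is a subgroup $L\ni g$ with $[L:C_L(g)]\le m$ and $DB_hD=0$ for $h\notin L$;
\item[(B2)] $\|d^*(1-b^*b)d\|\le\eps$ for all contractions $d\in D$;
\item[(B3)] $\|(bx-xb)d\|\le\eps$ for all $h\in C_G(g)$ and all contractions $x\in DB_hD$, $d\in D$.
\end{itemize}
It is a \emph{cycle} if $9m\eps<1$.
\end{defn}

\section{Admissible groups and Bessel families}\label{sec:groups}

A subgroup of $GL_n(\C)$ is \emph{neat} if the eigenvalues of each of its elements generate a torsion-free group. A finitely generated subgroup of $GL_n(\C)$ has a neat normal subgroup of finite index \cite[Theorem 6.11]{Rag}, and hence so do its subgroups. Each element of a neat group generates a group with connected Zariski closure. So every neat group has connected Zariski closure.

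\begin{lem}\label{lem:closure}
Let $G$ be tame. There is a monotone, idempotent, conjugation-equivariant operation $H\mapsto\overline H\supseteq H$ on the amenable subgroups of $G$ such that:
\begin{enumerate}
\item $\overline H$ is virtually solvable, and it is virtually abelian if $H$ is;
\item the \emph{closed} subgroups $H=\overline H$ satisfy the ascending chain condition.
\end{enumerate}
In particular, if $S$ generates $H$, then $\overline H=\overline{\langle T\rangle}$ for some finite $T\subseteq S$.
\end{lem}

\begin{proof}
If all amenable subgroups are virtually polycyclic, put $\overline H=H$. Then (2) holds because the union of a chain of amenable subgroups is amenable, hence finitely generated.

In the linear case put $\overline H=G\cap\mathbf H$, where $\mathbf H$ is the Zariski closure of $H$. Then (1) follows from the Tits alternative \cite{Ti}. If $G_0\le G$ is neat and of finite index, then $\mathbf H$ has at most $[G:G_0]$ components. Since $\dim\mathbf H\le n^2$, this gives (2).
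\end{proof}

An \emph{FC-series} for a subgroup $M$ with normaliser $N$ is an ascending series of $N$-invariant subgroups from $\{e\}$ to $M$ such that $N$ has finite orbits on each factor. The series may be transfinite, with unions at limit ordinals. The group $G$ is \emph{FC-hypercentral} if $M=G$ has an FC-series.

\begin{lem}\label{lem:series}
If $G$ is tame and has no non-trivial amenable ICC subgroup, then every virtually abelian subgroup $M$ has an FC-series.
\end{lem}

\begin{proof}
We first find $N$-invariant subgroups $U\le M^0\le M$ and a normal subgroup $N_0$ of finite index in $N$ such that:
\begin{itemize}
\item $M/M^0$ is finite, and $N_0$ acts trivially on $M^0/U$;
\item $U$ embeds equivariantly as a spanning subgroup of a finite-dimensional complex representation of $N$, in which no element of $N_0$ has a root of unity other than $1$ as an eigenvalue.
\end{itemize}

If $M$ is virtually polycyclic, let $U=M^0\cong\Z^d$ be characteristic of finite index, and let $N_0$ be the kernel of the action on $U/3U$. If a root of unity $\lambda$ is an eigenvalue of an element of $N_0$, then $(\lambda-1)/3$ is an algebraic integer all of whose conjugates have modulus less than one. Hence $\lambda=1$.

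In the linear case let $G_0$ be neat, normal and of finite index in $G$. Put $N_0=N\cap G_0$ and $M^0=M\cap G_0$. The Zariski closure of $M^0$ is connected and virtually abelian, so $M^0$ spans a commutative matrix algebra $\mathcal A$. By connectedness, $N_0$ acts trivially on $\mathcal A/\operatorname{rad}\mathcal A\cong\C^k$. Put $U=M^0\cap(1+\operatorname{rad}\mathcal A)$ and embed it in $\operatorname{rad}\mathcal A$ by the logarithm. The eigenvalues of conjugation by $t\in N_0$ are quotients of eigenvalues of $t$, so neatness gives the last requirement.

Write $U$ additively, and let $d$ be the dimension of its span. Suppose that some $t\in N_0$ does not act unipotently. Then $U'=(t-1)^dU$ is non-zero and torsion-free, and $t^k-1$ is injective on $U'$ for every $k\neq0$. Non-zero elements of $U'$ therefore have infinitely many conjugates under $\langle t\rangle$. Elements of $U't^k$ with $k\ne0$ have infinitely many conjugates under $U'$. So $\langle U',t\rangle$ is a non-trivial metabelian ICC group, a contradiction.

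Thus $N_0$ acts unipotently. By Kolchin's theorem, taking successive $N_0$-fixed subspaces gives a finite $N$-invariant series in $U$ on whose factors $N_0$ acts trivially. Append $M^0$ and $M$ to it.
\end{proof}

For the rest of this section, $G$ acts on a topological space $Y$ with amenable stabilisers. A \emph{block} is a non-empty open set $V\subseteq Y$ whose translates are pairwise equal or disjoint. Its setwise stabiliser $G_V$ contains $G_y$ for each $y\in V$.

\begin{defn}
A \emph{Bessel family} on a block $V$ is a family of continuous functions $\varphi_g:V\to[0,1]$, $g\in G$, such that for all $y\in V$:
\begin{itemize}
\item[(a)] $\varphi_{sgs^{-1}}(sy)=\varphi_g(y)$ for $s\in G_V$;
\item[(b)] $\varphi_g(y)>0$ implies $gy=y$;
\item[(c)] if $\varphi_{g_i^{-1}g_j}(y)=0$ for all $i\ne j$, then $\sum_{i=1}^n\varphi_{g_i}(y)\le1$.
\end{itemize}
Put $S(y)=\{g\neq e:\varphi_g(y)>0\}$. The family is \emph{trivial} if every $S(y)$ is empty.
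\end{defn}

We shall use two observations repeatedly.
\begin{itemize}
\item[(O1)] If a subgroup $H$ is disjoint from $S(y)$, then (c) gives $\sum_{h\in gH}\varphi_h(y)\le1$ for all $g$. By (a), each coset of $H$ then contains only finitely many $G_y$-conjugates of a given element of $S(y)$.
\item[(O2)] Let $\kappa$ be a map from $V$ to subsets of $G$ that is $G_V$-equivariant for conjugation. Suppose that each $y$ has a neighbourhood on which $\kappa\supseteq\kappa(y)$. If $\kappa_0$ is a maximal value, then $\kappa^{-1}(\kappa_0)$ is open. It is a block whose stabiliser is the normaliser of $\kappa_0$ in $G_V$.
\end{itemize}

\begin{lem}\label{lem:descent}
Let $G$ be tame, and consider a non-trivial Bessel family on $V$. There are a block $V'\subseteq V$ and a closed virtually abelian subgroup $M\ne\{e\}$, normalised by $G_{V'}$, such that for every $y\in V'$ we have $M=\overline{\langle T_y\rangle}$ with $T_y\subseteq S(y)$ finite.
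\end{lem}

\begin{proof}
The group $\langle S(y)\rangle\subseteq G_y$ is amenable. By Lemma~\ref{lem:closure}, (O2) applies to $y\mapsto\overline{\langle S(y)\rangle}$. So after shrinking $V$ we may assume that this map has a constant value $H\neq\{e\}$.

Put $H_0=H$. Let $H_1$ be the largest solvable normal subgroup of $H$, which has finite index, and put $H_{i+1}=[H_i,H_i]$ for $i\ge1$. These groups are normalised by $G_V$. Let $i$ be the largest index such that $S(y)\cap H_i\neq\emptyset$ for some $y\in V$, and put $M_y=\langle S(y)\cap H_i\rangle$.

The $M_y$-conjugates of any $g\in S(y)\cap H_i$ lie in finitely many cosets of $H_{i+1}$. By (O1) there are only finitely many of them. Hence every finite subset of $S(y)\cap H_i$ generates a group whose centre has finite index, and so $\overline{M_y}$ is virtually abelian. Now apply (O2) to a non-trivial maximal value of $y\mapsto\overline{M_y}$.
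\end{proof}

\begin{prop}\label{prop:finite}
Let $G$ be admissible. For every non-trivial Bessel family on $Y$ there are a block $V$ and $g\in G_V\setminus\{e\}$ such that $\varphi_g>0$ on $V$ and $g$ has a finite conjugacy class in $G_V$.
\end{prop}

\begin{proof}
There are a block $V_1$ and a subgroup $M$, normalised by $G_{V_1}$, such that $M$ has an FC-series $(M_\beta)$ and intersects $S(y)$ for some $y\in V_1$. Indeed, for FC-hypercentral $G$ take $V_1=Y$ and $M=G$. Otherwise use Lemmas~\ref{lem:descent} and~\ref{lem:series}.

The first term of the series that intersects some $S(y)$, $y\in V_1$, has the form $M_{\beta+1}$. Choose $y_0\in V_1$ and $g_0\in M_{\beta+1}$, $g_0\neq e$, with $\varphi_{g_0}(y_0)>\delta>0$. The $G_{V_1}$-conjugacy class $\Gamma$ of $g_0$ lies in finitely many cosets of $M_\beta$, say $k$. By (O1), the sets
$$\kappa(y)=\{h\in\Gamma:\varphi_h(y)>\delta\},\qquad y\in V_1,$$
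have at most $k/\delta$ elements. Let $F\neq\emptyset$ be a maximal value. By (O2), $V=\kappa^{-1}(F)$ is a block and $G_V$ normalises $F$. Any $g\in F$ lies in $G_V$ by (b), and is as required.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $G$ be tame, and let $Y_0\subseteq Y$ be non-empty, open and invariant. There are a block $V\subseteq Y_0$ and a virtually abelian subgroup $M$, normalised by $G_V$, such that every Bessel family on $V$ with $\varphi_g=0$ for all $g\in M\setminus\{e\}$ is trivial.
\end{prop}

\begin{proof}
Consider pairs $(V,M)$ in which $V\subseteq Y_0$ is a block, $M$ is a closed virtually abelian subgroup normalised by $G_V$, and $M=\overline{M\cap G_y}$ for all $y\in V$. One such pair is $(Y_0,\{e\})$. Choose a pair with $M$ maximal.

Suppose that a non-trivial Bessel family on $V$ vanishes on $M\setminus\{e\}$. Lemma~\ref{lem:descent} gives $V'$, $M'$ and sets $T_y$. Fix $y\in V'$. The group $Q=M\cap G_y$ is normalised by $T_y$. The $Q$-conjugates of $g\in T_y$ lie in $gM$, so they are finite in number by (O1). Thus a subgroup of finite index in $Q$ centralises $\langle T_y\rangle$. Both $Q$ and $\langle T_y\rangle$ are virtually abelian, and it follows that $Q\langle T_y\rangle\subseteq G_y$ is virtually abelian.

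Its closure $M''$ is the smallest closed subgroup containing $M$ and $M'$. So $M''$ is independent of $y$ and is normalised by $G_{V'}$. Then $(V',M'')$ is one of our pairs. Since $T_y$ is non-empty and disjoint from $M$, this contradicts maximality.
\end{proof}

\section{The uniqueness theorem}\label{sec:uniq}

\begin{thm}\label{thm:uniq}
Let $B$ be a graded algebra over $G$.
\begin{enumerate}
\item Suppose that $G$ is admissible and $B_e$ does not detect ideals. Then there is $m$ such that $B$ has an $\eps$-cycle of width $m$ for every $\eps>0$. The cycle can be chosen inside $IBI$ for an ideal $I$ of $B_e$ with $IB_hI=0$ for all $h$ outside the group $L$ of \textup{(B1)}.
\item If $G$ is tame, then every non-zero ideal of $B$ meets $B(M)$ for some virtually abelian subgroup $M$.
\end{enumerate}
\end{thm}

The proof needs two lemmas. We use $\M$ and $Y$ from Section~\ref{sec:prelim}. For a block $V\subseteq Y$, let $\chi\in C(Y)$ be the characteristic function of the clopen set $\overline V$. Disjoint open subsets of $Y$ have disjoint closures. So the projections $\chi_s=\alpha_s(\chi)$, $s\in G/G_V$, are orthogonal.

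\begin{lem}\label{lem:rigid}
Let $C$ have finite index in $G_V$. If $\Psi:\M\to\M$ is a $C$-equivariant ucp map fixing $R^\dagger$ pointwise, then $\chi\Psi(x)=\chi x$ for all $x\in\M$.
\end{lem}

\begin{proof}
Let $\Psi'$ be the average of the maps $\alpha_s\Psi\alpha_s^{-1}$, $s\in G_V/C$. Put $\chi_\infty=1-\sup_s\chi_s$. By (I3) we may define a ucp map $\Theta$ on $\M$ by
$$\chi_s\Theta(x)=\chi_s\,\alpha_s\Psi'\alpha_s^{-1}(x)\quad(s\in G/G_V),\qquad\chi_\infty\Theta(x)=\chi_\infty x.$$
It is $G$-equivariant and fixes $R^\dagger$, so it is the identity by (I2). Thus $\chi\Psi'(x)=\chi x$. If $x$ is unitary, then $\chi x$ is an extreme point of the unit ball of $\chi\M$, so each term of the average equals $\chi x$. Unitaries span $\M$.
\end{proof}

\begin{lem}\label{lem:family}
Let $K$ be an ideal of $B$, let $V$ be a block, and let $M$ be a subgroup normalised by $G_V$. Suppose that $K\cap B(tMt^{-1})=0$ for all $t\in G$. Then there are $x_g\in\chi\M$, $g\in G$, with $x_g=0$ for $g\in M\setminus\{e\}$ and
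\begin{equation}\label{eq:intertwine}
x_ga=\alpha_g(a)x_g,\qquad\alpha_s(x_g)=x_{sgs^{-1}}\qquad(a\in\M,\ s\in G_V),
\end{equation}
such that $\varphi_g=x_g^*x_g$ defines a Bessel family on $V$. If this family is trivial, then $\chi E(K\otimes\K)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cut}, $R^\dagger\rtimes_rM$ embeds in $(R^\dagger\rtimes_rG)/(K\otimes\K)$. Applying (I1) twice, we get a $G_V$-equivariant ucp map $\Psi:\M\rtimes_rG\to\M$ that vanishes on $K\otimes\K$ and equals $E$ on $R^\dagger\rtimes_rM$. By Lemma~\ref{lem:rigid}, $\M$ lies in the multiplicative domain of $\chi\Psi$. So $x_g=\chi\Psi(u_g)$ satisfies \eqref{eq:intertwine}, and $x_g^*=x_{g^{-1}}$. If $x_g=0$ for all $g\ne e$, then $\chi\Psi=\chi E$. This gives the last assertion.

By \eqref{eq:intertwine}, $\varphi_g$ is central and satisfies (a). For $a\in C(Y)$ we get $(a-\alpha_g(a))\varphi_g=0$, which gives (b). For (c), pass to the quotient of $\M$ by the ideal generated by $C_0(Y\setminus\{y\})$. There $x_g^*x_g$ and $x_gx_g^*$ are scalars of equal norm, so both equal $\varphi_g(y)$. Put $g_0=e$. The positive matrix $[\chi\Psi(u_{g_i}^*u_{g_j})]_{i,j=0}^n$ becomes
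$\left(\begin{smallmatrix}1&v\\v^*&1_n\end{smallmatrix}\right)$ with $v=(x_{g_1},\dots,x_{g_n})$. Hence $vv^*\le1$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
We start with (2). Let $K\neq0$ be an ideal that meets no $B(M)$ with $M$ virtually abelian. The largest central projection of $\M$ annihilating $E(K\otimes\K)\neq0$ is invariant. Its complement corresponds to a non-empty invariant clopen set $Y_0$. Take $V\subseteq Y_0$ and $M$ from Proposition~\ref{prop:abelian}. Lemma~\ref{lem:family} gives $\chi E(K\otimes\K)=0$, contradicting $V\subseteq Y_0$.

For (1), let $K\neq0$ be an ideal with $K\cap B_e=0$. Apply Lemma~\ref{lem:family} to the block $Y$ and the group $\{e\}$. The resulting family is non-trivial, so Proposition~\ref{prop:finite} gives $V$ and $g$. Let $\chi$ belong to this $V$, and put
$$L=G_V,\qquad C=C_L(g),\qquad m=[L:C].$$
By \eqref{eq:intertwine}, $\chi x_g^*u_g$ is a non-zero central element of $\M\rtimes_rC$. Let $W$ be a scalar multiple of it that has norm one and has $1$ in its spectrum. Fix $0<\eps<1$. Let $K_1$ be the ideal of $\M\rtimes_rC$ generated by $(\eps-|W-1|)_+$. Then $0\ne K_1=\chi K_1$.

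\smallskip
\noindent\textbf{Claim.} $K_1$ meets $R^\dagger\rtimes_rC$.
\smallskip

This is a local version of a result of Bryder \cite{Bry}. If it fails, then (I1) gives a $C$-equivariant ucp map $\Psi:\M\rtimes_rC\to\M$ that vanishes on $K_1$ and equals $E$ on $R^\dagger\rtimes_rC$. By Lemma~\ref{lem:rigid}, $\chi\Psi(au_s)=\chi a\Psi(u_s)$ for $a\in\M$. So $\chi\Psi=\chi E$ and $E(K_1)=0$, contradicting faithfulness of $E$. The claim follows.

By Lemma~\ref{lem:cut}, after conjugating all the data by some $u_t$, there is a non-zero positive $c\in K_1\cap B$. Let $c_h\in B_h$ be its homogeneous components, scaled so that $\|c_e\|=1$. By the Cauchy--Schwarz inequality, each component of a product $y_1^*y_2$ has norm at most $\|E(y_1^*y_1)\|^{1/2}\|E(y_2^*y_2)\|^{1/2}$. On $K_1$ we have $|W-1|\le\eps$ and $0\le1-W^*W\le2\eps$. Taking $y_1=c^{1/2}$, we obtain
$$\|c_g\|\le1,\qquad\|Wc_e-c_g\|\le\eps,\qquad\|(1-W^*W)c_e\|\le2\eps.$$

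Put $b=c_g$, and let $D\subseteq B_e$ be the hereditary subalgebra generated by $(c_e-1+\eps)_+$. The ideal $I=\{a\in B_e:\chi a=a\}$ satisfies $IB_hI\subseteq\chi\M u_h\chi=0$ for $h\notin L$. It contains $D$, $bb^*$ and $b^*b$. This gives (B1) and the last sentence of (1).

For a contraction $x\in DBD$ we have $\|c_ex-x\|\le\eps$ and $\|xc_e-x\|\le\eps$. Therefore
$$\|(b-W)x\|\le2\eps,\qquad\|x(b-W)\|\le2\eps,\qquad\|(1-W^*W)x\|\le3\eps.$$
So (B2) holds with $7\eps$. If $h\in C_G(g)$ and $DB_hD\ne0$, then $h\in C$, and $W$ commutes with $DB_hD$. So (B3) holds with $4\eps$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{Conditions necessary for uniqueness}\label{sec:nec}

In this section $G$ is an arbitrary group.

\begin{thm}\label{thm:nec}
If a graded algebra $B$ has a cycle, then some non-zero regular ideal of $B$ does not meet $B_e$.
\end{thm}

We first replace an approximate cycle by an exact one in $\NN\rtimes_rG$.

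\begin{lem}\label{lem:exact}
Let $(g,D,b)$ be an $\eps$-cycle with $\eps<1/9$, and put $C=C_G(g)$. There is $W\in\NN u_g$, commuting with $\NN\rtimes_rC$, such that
$$W^*W=WW^*=\sup_{h\in C}\alpha_h(z_D),\qquad\|(b-W)1_D\|\le3\eps.$$
\end{lem}

\begin{proof}
By strong density, (B2) and (B3) hold for $d=1_D$ and all contractions $x\in1_D\NN u_h1_D$, $h\in C$. Let $f\le1_D$ be a minimal projection of $\NN$. Each space $f\NN u_hf$ is zero or is spanned by a unitary of the corner determined by $f$. We have $\|bf\|\geq1-\eps$ and $\|bf-fbf\|\le\eps$. So there is a unitary $w\in f\NN u_gf$ with $\|fbf-w\|\le2\eps$. For $h\in C$ and $v\in1_D\NN u_hf$ of norm one,
\begin{equation}\label{eq:bv}
\|bv-vw\|\le\|(bv-vb)f\|+\|v(fbf-w)\|\le3\eps.
\end{equation}

If moreover $v\in f\NN u_hf$, this gives $\|wv-vw\|\le5\eps<1$. Since $g$ and $h$ commute, $wv=\lambda vw$ for a unimodular scalar $\lambda$. Applying the estimate to the powers of $v$ gives $|\lambda^n-1|<1$ for all $n$, so $\lambda=1$. Thus $w$ commutes with $f\NN u_hf$ for every $h\in C$.

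Let $z$ be the smallest $C$-invariant central projection of $\NN$ above $f$. Write $z$ as an orthogonal sum $\sum_iv_iv_i^*$, with $v_i\in\NN u_{h_i}f$, $h_i\in C$ and $v_i^*v_i=f$. Then $W_z=\sum_iv_iwv_i^*\in\NN u_g$ is a unitary of the corner determined by $z$. For $v\in\NN u_hf$ with $h\in C$,
$$W_zv=\sum_iv_iw(v_i^*v)=vw.$$
Hence $W_zxv_i=xv_iw=xW_zv_i$ for all $x\in\NN u_h$, $h\in C$. So $W_z$ commutes with $\NN\rtimes_rC$.

Every minimal projection under $z1_D$ is $vv^*$ for some $v$ as in \eqref{eq:bv}. Therefore $\|(b-W_z)z1_D\|\le3\eps$. Distinct projections $z$ obtained in this way are orthogonal. Choose one $f$ for each of them and put $W=\sum_zW_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $(g,D,b)$ be an $\eps$-cycle of width $m$ with $\delta:=3m\eps<1/3$. Take $L$ from (B1) and $W$ from Lemma~\ref{lem:exact}. Let $F$ be the conjugacy class of $g$ in $L$. For $k\in F$, the element $W_k=u_sWu_s^*$ is the same for all $s\in G$ with $sgs^{-1}=k$. The sum $Z=\sum_{k\in F}W_k$ is central in $\NN\rtimes_rL$.

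We first approximate $Z$ by an element of $B$. Let $k\in F$, and let $D'\subseteq D$ be non-zero and hereditary. If $W_k1_{D'}=0$, put $b_k=0$ and $D''=D'$. Otherwise \eqref{eq:support} gives $D'B_sD\ne0$ for some $s$ with $sgs^{-1}=k$. By functional calculus there is a contraction $y\in D'B_sD$ such that $yy^*$ acts as a unit on a non-zero hereditary $D''\subseteq D'$. Put $b_k=yby^*$. Since $yWy^*=W_kyy^*$, in both cases $\|(b_k-W_k)1_{D''}\|\le3\eps$. Treating the elements of $F$ in turn, we get a non-zero hereditary $D_1\subseteq D$ with
$$\Big\|\Big(\sum_{k\in F}b_k-Z\Big)1_{D_1}\Big\|\le\delta.$$

The algebra $Q=1_{D_1}(\NN\rtimes_rL)1_{D_1}$ contains $D_1BD_1$. The element $Z1_{D_1}$ is central in $Q$, and its component of degree $g$ has norm one. So for some unimodular $\lambda$, the spectrum of $T=\operatorname{Re}(\lambda Z)1_{D_1}$ contains a point $\geq1$. The element $\beta=\operatorname{Re}(\lambda\sum_kb_k)\in B$ satisfies
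$$E(\beta)=0,\qquad\|1_{D_1}\beta1_{D_1}-T\|\le\delta.$$

Let $K$ be the intersection of $D_1BD_1$ with the ideal of $Q$ generated by $(T-1/3)_+$. With $\gamma=1/3-\delta>0$, we have
\begin{equation}\label{eq:positive}
x^*\beta x\geq\gamma\,x^*x\qquad(x\in K).
\end{equation}
For a suitable element $d$ of an approximate unit of $D_1$, the spectrum of $d\beta d$ contains a point greater than $2/3$. Modulo the ideal generated by $(T-1/3)_+$, we have $d\beta d\le1/3+\delta<2/3$. Hence $(d\beta d-2/3)_+$ is a non-zero element of $K$.

Thus $K'=(BKB)^{\perp\perp}$ is a non-zero regular ideal of $B$. Suppose that $I=K'\cap B_e\neq0$. Then $I$ does not annihilate $BKB$, so there is a non-zero $y\in D_1B_sI$ for some $s$. Put $a=yy^*\in D_1\cap K'$ and $c=a(\beta-\gamma)a$. By \eqref{eq:positive}, $x^*cx\ge0$ for all $x\in K$, so $c_-K=0$. Since $c_-\in D_1BD_1$, also $c_-BK\subseteq c_-K=0$. As $c_-\in K'$, this forces $c_-=0$. Then $0\le E(c)=-\gamma a^2$, a contradiction.
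\end{proof}

Theorems~\ref{thm:uniq} and~\ref{thm:nec} give the form of our result that applies to relative algebras.

\begin{cor}\label{cor:graded}
For a graded algebra $B$ over an admissible group, the following are equivalent:
\begin{enumerate}
\item $B_e$ detects ideals;
\item $B$ has no cycles;
\item $B_e$ meets every non-zero regular ideal.
\end{enumerate}
\end{cor}

\section{From graded algebras to product systems}\label{sec:transfer}

In this section $G$ is arbitrary and $B=\OO_X$. We compare the two notions of a cycle.

\begin{prop}\label{prop:transfer}
Let $0<\eps<1/400$.
\begin{enumerate}
\item If $X$ has an $\eps$-cycle of width $m$, then $B$ has a $4\sqrt\eps$-cycle of width $m$.
\item If $B$ has an $\eps$-cycle of width $m$, then $X$ has a $20\sqrt\eps$-cycle of width $m$.
\end{enumerate}
\end{prop}

A \emph{polynomial} of degree $g$ is a finite sum of products of vectors and their adjoints, each product having degree $g$. Polynomials are dense in $B_g$. A vector $\theta\in X_r$ is \emph{good} for a polynomial $w$ of degree $g$ if $w\theta\in X_{gr}$. Then every extension $\theta\theta'$ is good for $w$ as well. Part (1) of the next lemma is a form of the norm formula underlying \cite{Se1}.

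\begin{lem}\label{lem:good}
\begin{enumerate}
\item If $y\in B_g$ and $F$ is a finite set of polynomials, then $\|y\|$ is the supremum of $\|y\theta\|$ over the vectors $\theta$ of norm at most one that are good for $F$.
\item If $\xi_i\in X_{p_i}$ and $\eta_i\in X_{q_i}$, and all $p_i^{-1}q_i$ are equal, then $\|\sum_i\xi_i^*\eta_i\|=\|\sum_i[\xi_i,\eta_i]\|$.
\item Let $c$ be a polynomial with $\|c\|\le1$, let $D\subseteq A$ be hereditary, and let $0\le\kappa\le1$. If $\|c\theta\|\geq\kappa\|\theta\|$ for all $r$ and all $\theta\in DX_r$, then $1_D(1-c^*c)1_D\le1-\kappa^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that every non-zero vector $\theta$ has a non-zero extension that is good for $F$. By induction on the length of products, it suffices to treat $x^*w$, where $x\in X_p$ and $w\theta$ is already a vector in some $X_r$. Suppose that $w\theta\theta'\ne0$ for some $\theta'\in X_s$ with $rs\in pP$. Then $\theta\theta'$ is non-zero and good for $x^*w$. If there is no such $\theta'$, then the product of $x^*$ with the vector $w\theta$ is zero in the Fock algebra, hence in $B$, and $\theta$ itself is good.

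Let $\nu_F(y)$ be the supremum in the statement, and put $\nu(y)=\inf_F\nu_F(y)\le\|y\|$. If $\theta$ is good for $Fw\cup\{w\}$, then $w\theta$ is good for $F$. So $\nu(yw)\le\nu(y)\nu(w)$ for polynomials $w$, and by continuity for all homogeneous $w$. Also $\nu(y)^2\le\nu(y^*y)$. Thus $\nu$ is a $C^*$-seminorm on $B_e$, and its kernel $N$ satisfies $B_gNB_g^*\subseteq N$. Consequently $BNB\cap B_e=N$.

If $a\in A_+$ has norm one, then every extension $\theta$ of $(a-1/2)_+$ satisfies $\|a\theta\|\ge\|\theta\|/2$. So $\nu(a)\ge1/2$ by the first paragraph. Hence $N\cap A=0$, and $N=0$ by (S2). Therefore $\nu$ is the norm of $B_e$, and $\nu(y)=\nu(|y|)=\|y\|$ for homogeneous $y$.

(2) Put $y=\sum_i\xi_i^*\eta_i$. The function $\sum_i[\xi_i,\eta_i]$ takes the value $\theta^*y\theta'$ when this element has degree $e$, and is zero otherwise. This gives one inequality. For the other, take $\theta'$ good for $y$, let $\theta$ be the normalisation of $y\theta'$, and use (1).

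(3) Suppose not. Then $\|a^*(1-c^*c)a\|>\mu>1-\kappa^2$ for some contraction $a\in D$ and some $\mu$. By (1), there is a vector $\theta$ of norm at most one such that $k=\theta^*a^*(1-c^*c)a\theta$ lies in $A$ and has norm greater than $\mu$. The vector $\theta_1=a\theta(k-\mu)_+$ satisfies
$$\theta_1^*(1-c^*c)\theta_1\geq\mu(k-\mu)_+^2\geq\mu\,\theta_1^*\theta_1.$$
So $\theta_1\neq0$ and $\|c\theta_1\|^2\le(1-\mu)\|\theta_1\|^2<\kappa^2\|\theta_1\|^2$, a contradiction.
\end{proof}

The next lemma holds for any graded algebra $B$ and any $C^*$-subalgebra $A\subseteq B_e$.

\begin{lem}\label{lem:transport}
Let $(g,D,b)$ and $W$ be as in Lemma~\ref{lem:exact}. Let $\xi\in B_t$, $b'\in B_g$ and $d\in D_+$ be contractions, and let $a\in A_+$. Suppose that
$$\|b'-b\|\le\eps,\qquad\|\xi^*d\xi-a\|\le\eps,\qquad\|a\|>1-2\eps.$$
Let $D_0$ be the hereditary subalgebra of $A$ generated by $(a-1+2\eps)_+$, and put $W_0=u_t^*Wu_t$. Then
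$$1_{D_0}\le\alpha_t^{-1}(z_D)\le W_0^*W_0,\qquad\|(\xi^*b'\xi-W_0)1_{D_0}\|\le10\sqrt\eps.$$
\end{lem}

\begin{proof}
Since $d\le1_D$, we have $1_{D_0}\xi^*1_D\xi1_{D_0}\geq(1-3\eps)1_{D_0}$. The element $\xi^*1_D\xi$ is supported by the central projection $\alpha_t^{-1}(z_D)$, which gives the first assertion. The same inequality shows that $(1-1_D)\xi1_{D_0}$ and $(1-\xi^*\xi)1_{D_0}$ have norm at most $\sqrt{3\eps}$. As $W\xi=\xi W_0$,
$$\xi^*b'\xi-W_0=\xi^*(b'-b)\xi+\xi^*(b-W)\xi+W_0(\xi^*\xi-1).$$
After multiplication on the right by $1_{D_0}$, the norm is at most $4\eps+3\sqrt{3\eps}\le10\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We begin with (2). Let $(g,D,b)$ be an $\eps$-cycle in $B$, and let $d\in D_+$ have norm one. Choose polynomials $d'\ge0$ and $b'$ within $\eps$ of $d$ and $b$, with $\|b'\|\le1$. By Lemma~\ref{lem:good}(1), there is a contraction $\xi\in X_t$, good for $d'$ and $b'$, such that $a=\xi^*d'\xi\in A$ has norm greater than $1-2\eps$. Put $\eta=b'\xi\in X_{gt}$ and apply Lemma~\ref{lem:transport}. It shows that $\eta\neq0$, so $gt\in P$.

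We check that $\xi,\eta,D_0$ form the required cycle. Its degree is $g_0=t^{-1}gt$. If $X_r(D_0)\cap X_s(D_0)\ne0$, then $D_0X_rX_s^*D_0\neq0$. By \eqref{eq:support} and Lemma~\ref{lem:transport}, $trs^{-1}t^{-1}\in L$. This gives (X1).

For $\zeta\in D_0X_r$, the element $(\xi\zeta)^*(\eta\zeta)$ is within $10\sqrt\eps\|\zeta\|^2$ of
$$\zeta^*W_0\zeta=\langle\zeta,\zeta\rangle\,u_r^*W_0u_r.$$
The latter has norm $\|\zeta\|^2$, and depends only on $\langle\zeta,\zeta\rangle$ and the coset $C_G(g_0)r$. Now Lemma~\ref{lem:good}(2) gives (X2) and (X3).

For (1), let $\xi,\eta,D$ form an $\eps$-cycle in $X$, and put $b=\xi^*\eta\in B_g$. We show that $(g,DB_eD,b)$ is the required cycle. By Lemma~\ref{lem:good}(2), we may replace $[\xi\zeta,\eta\zeta]$ by $\zeta^*b\zeta$ in (X2) and (X3). In particular $\|b\zeta\|\geq(1-\eps)\|\zeta\|$ for $\zeta\in DX_r$. So Lemma~\ref{lem:good}(3) gives (B2) with $2\eps$.

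The elements $x=a_1wa_2$, with $a_i\in D$ and $w$ a polynomial of degree $h$, are dense in $DB_hD$. If such an $x$ is non-zero, choose $\theta\in X_s$ good for $x$ with $x\theta\ne0$. Then $\langle x\theta,x\theta\rangle\le\|a_1w\|^2\langle a_2\theta,a_2\theta\rangle$, so $X_{hs}(D)$ meets $X_s(D)$. Thus $DB_hD\neq0$ implies $h\in L_D$. Since $DbD\ne0$ by (X2), we have $g\in L_D$, and (B1) follows.

It remains to prove (B3). Let $\omega$ be a pure state of $A$, and let $f\in\NN$ be the image of its support projection in $A''$. Then $f\ne0$, because $\omega$ extends to a pure state of $R$. We have $faf=\omega(a)f$ for $a\in A$. Moreover, $f$ is the strong limit of positive contractions $a_i\in A$ with $a_if=f$, see \cite{AAP}. Call $v\in DX_rf$ a \emph{unit vector} if $v^*v=f$, and put $c_v=v^*bv$. By Kadison transitivity \cite[2.7.5]{Ped} in the linking algebra of $DX_r$, each unit vector is $\zeta f$ for a contraction $\zeta\in DX_r$.

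\smallskip
\noindent\textbf{Claim 1.} $\|bv-vc_v\|\le\sqrt{2\eps}$ for every unit vector $v=\zeta f$.
\smallskip

Put $c=\zeta^*b\zeta$. For $0<\delta<1$, let $D'\subseteq A$ be the hereditary subalgebra generated by $(\zeta^*\zeta-1+\delta)_+$. Then $f\le1_{D'}$. For $\theta\in D'X_s$, condition (X2) applied to $\zeta\theta$ gives $\|c\theta\|\geq(1-\eps)(1-\delta)\|\theta\|$. Using Lemma~\ref{lem:good}(3) and letting $\delta\to0$, we get $f(1-c^*c)f\le2\eps$. Since
$$(b\zeta-\zeta c)^*(b\zeta-\zeta c)\le1-c^*c,$$
it follows that $\|bv-\zeta\zeta^*bv\|\le\sqrt{2\eps}$. Replace $\zeta$ by $\zeta a_i$ and pass to the strong limit.

\smallskip
\noindent\textbf{Claim 2.} $\|c_v-c_{v'}\|\le\eps$ for unit vectors $v\in DX_rf$ and $v'\in DX_sf$ with $rs^{-1}\in C_G(g)$.
\smallskip

Write $v=\zeta f$ and $v'=\zeta'f$ with contractions $\zeta,\zeta'$. By functional calculus, we may assume that $\zeta^*\zeta a=a$ for a positive contraction $a\in A$ with $af=f$. The contractions $\zeta|\zeta'a|$ and $\zeta'a$ have equal inner products with themselves, and they still represent $v$ and $v'$. Apply (X3) to them and compress by $f$.

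\smallskip
Now let $h\in C_G(g)$, let $x=a_1wa_2\in DB_hD$ be a contraction as above, and let $a\in D$ be a contraction. By Lemma~\ref{lem:good}(1), $\|(bx-xb)a\|$ is the supremum of $\|(bx-xb)a\theta f\|$ over all $f$ and all vectors $\theta$ of norm at most one that are good for $xa$ and $(bx-xb)a$.

If $a\theta f\ne0$, it is a multiple, of modulus at most one, of a unit vector $v'\in DX_sf$. Either $xv'=0$, or $xv'=\mu v$ with $0<\mu\le1$ and a unit vector $v\in DX_{hs}f$. We have
$$(bx-xb)v'=\mu(bv-vc_v)+\mu v(c_v-c_{v'})-x(bv'-v'c_{v'}),$$
where the first two terms are absent if $xv'=0$. By the claims, the norm is at most $2\sqrt{2\eps}+\eps\le4\sqrt\eps$. An approximate unit of $D$ is one for $DB_eD$, so (B3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(3) is clear. If $X$ has a cycle, then so does $B$, by Proposition~\ref{prop:transfer}(1). So Theorem~\ref{thm:nec} gives (3)$\Rightarrow$(2). If (1) fails, then $B_e$ does not detect ideals, by (S2). Theorem~\ref{thm:uniq} and Proposition~\ref{prop:transfer}(2) then give $\eps$-cycles in $X$ of a fixed width for all $\eps$. So (2) fails.
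\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{Optimality of the class of groups.}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (2) is a case of Theorem~\ref{thm:uniq}(2). Sufficiency in (1) is Theorem~\ref{thm:main}. For necessity, let $H\le G$ be non-trivial, amenable and ICC. Take $P=H$ and $X_p=\C$ with the usual multiplication. Then $L_\C=H$, so (X1) always fails and $X$ is acyclic. But $\OO_X=C^*_r(H)$, and its trivial character is injective on $A=\C$ without being injective.
\end{proof}

\subsection{Relative Cuntz--Pimsner algebras.}

Let $X$ be any $C^*$-correspondence over $A$, and let $J$ be an ideal in Katsura's ideal $J_X$. Then $B=\OO(J,X)$ is a graded algebra over $\Z$. By \cite[Section 6]{CKO}, the uniqueness property of $(X,J)$ means that the core detects ideals, and $A\cap XX^*=J$ inside $B$.

The correspondence is \emph{$J$-acyclic} if no non-zero ideal $I\subseteq J$ satisfies $X(I)\subseteq I$ and $(IX)^{\otimes n}\cong I$ for some $n>0$. If $X(J)$ is liminal, then so is $J$ \cite[Lemma 5.3]{CKO}. The next result therefore contains the equivalence (1)$\Leftrightarrow$(2) of \cite[Theorem 1.1]{CKO}.

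\begin{cor}
If $J$ is of Type~I, then $(X,J)$ has the uniqueness property if and only if $X$ is $J$-acyclic.
\end{cor}

\begin{proof}
Uniqueness always implies $J$-acyclicity \cite[Theorem 8.3]{CKO}. Suppose that uniqueness fails. Write $X_k=X^{\otimes k}\subseteq B$, $\K_k=X_kX_k^*$ and $\mathcal F_r=\K_0+\dots+\K_r$. By Theorem~\ref{thm:uniq} there is an $\eps$-cycle $(g,D,b)$ with $10\sqrt\eps\le1/4$. Put $n=|g|$ and take $W$ from Lemma~\ref{lem:exact}.

\emph{Step 1: moving the cycle into $A$.} Let $d\in D_+$ have norm one. For large $r$, choose a positive $d'\in\mathcal F_r$ and a contraction $b'$ in $X_n\mathcal F_r$ or its adjoint, within $\eps$ of $d$ and $b$. For a suitable sign, $W^{\pm r}1_D$ lies in the strong closure of $B_{nr}\subseteq X_rB$, where $W^{-r}=W^{*r}$. Its range projection is $1_D$, so $1_D\le1_{\K_r}$. Hence $d'$ acts on $X_r$ with norm at least $1-\eps$.

Choose a contraction $\xi\in X_r$ with $\|\xi^*d'\xi\|>1-2\eps$, and apply Lemma~\ref{lem:transport}. After taking adjoints if $g<0$, we get a non-zero hereditary $D_0\subseteq A$ and a contraction $y\in X_n$ such that $y_0=1_{D_0}y1_{D_0}$ is within $1/4$ of a central unitary of $1_{D_0}(\NN\rtimes_r\Z)1_{D_0}$. Thus
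\begin{equation}\label{eq:half}
\|y_0Ty_0^*-T\|\le\tfrac12\|T\|,\qquad\|y_0^*Ty_0-T\|\le\tfrac12\|T\|\qquad(T\in D_0BD_0).
\end{equation}

\emph{Step 2: every ideal $I\subseteq AD_0A$ satisfies $X_n^*IX_n=I=I\K_nI$.} The ideal $I$ is generated by $D_1=I\cap D_0$. Compress \eqref{eq:half} by an approximate unit of $D_1$. This shows that each $a\in D_1$ has distance at most $\|a\|/2$ from the ideal $X_nIX_n^*$ of $A+\K_n$, and from the ideal $X_n^*IX_n$ of $A$. A $*$-homomorphism of norm less than one is zero, so $I$ is contained in both ideals. The first inclusion implies $X_n^*IX_n\subseteq I$ and $D_1\subseteq D_1\K_nD_1$.

Since $y^*\K_ny\subseteq A$, the same compression shows that each $T\in D_1\K_nD_1$ has distance at most $\|T\|/2$ from $D_1$. Riesz's lemma gives $D_1\K_nD_1=D_1$; a similar argument is used in \cite{MS}. This proves Step 2.

\emph{Step 3: an exact cycle.} We have $AD_0A\subseteq A\cap\K_n\subseteq A\cap\K_1=J$, so this ideal is of Type~I. It contains a non-zero ideal $I$ that is Morita equivalent to a commutative algebra. By Step 2, $IX_n$ is an equivalence bimodule over $I$ that fixes every ideal. So it corresponds to a line bundle, and after shrinking $I$ we have $IX_n\cong I$.

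Put $I_k=X_k^*IX_k$. Then $I_n=I$, and $I_k\subseteq A\cap\K_{n-k}\subseteq J$ for $0\le k<n$. From $I\subseteq\K_n$ and $\K_k\K_n=\K_n$ we get $I\K_kI=I$ for $1\le k\le n$. So $IX_k$ is an $I$-$I_k$ equivalence bimodule, and
$$I_kX_n=(IX_k)^*(IX_n)(IX_k)\cong I_k.$$
Consequently $I'X_n\cong I'$ for every ideal $I'\subseteq I_k$. It follows that $\sigma(I')=X(I')$ satisfies $\sigma^n=\mathrm{id}$ on the ideal lattice of $\sum_kI_k$, and hence is an automorphism of that lattice.

Choose $S\subseteq\Z/n$ of largest size with $I_S=\bigcap_{k\in S}I_k\neq0$. The ideals $\sigma^j(I_S)=I_{S+j}$ are pairwise equal or orthogonal. Their sum $I'\subseteq J$ satisfies $X(I')=I'$ and $(I'X)^{\otimes n}\cong I'X_n\cong I'$. So $X$ is not $J$-acyclic.
\end{proof}

\subsection{Hyperbolic groups.}

The fibres of a graded algebra $B$ induce partial homeomorphisms $\widehat B_h$ of the spectrum of $B_e$. Suppose that $B_e$ is separable or of Type~I. For $G=\Z$, Kwa\'sniewski and Meyer \cite{KM} showed that $B_e$ detects ideals if and only if no $\widehat B_n$ with $n\neq0$ fixes a non-empty open set pointwise. Over hyperbolic groups there is a further condition, which plays the role of the absence of entrances.

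\begin{cor}
Let $B$ be a graded algebra over a torsion-free hyperbolic group $G$, with $B_e$ separable or of Type~I. Then $B_e$ fails to detect ideals if and only if there are $g\ne e$ and a non-empty open subset $V$ of the spectrum of $B_e$ such that $\widehat B_g$ fixes $V$ pointwise and $\widehat B_h(V)\cap V=\emptyset$ for all $h\notin C_G(g)$.
\end{cor}

\begin{proof}
Centralisers of non-trivial elements of $G$ are infinite cyclic. For an ideal $I$ of $B_e$, we have $IB_hI=0$ if and only if $\widehat B_h(\widehat I)\cap\widehat I=\emptyset$.

Suppose that $B_e$ does not detect ideals. Take a cycle, with $I$ and $L$, from Theorem~\ref{thm:uniq}(1). The group $L$ is torsion-free and virtually cyclic, so $L\cong\Z$. By Theorem~\ref{thm:nec}, $I$ does not detect ideals in the $L$-graded algebra $IBI$. The result of \cite{KM} gives $g\in L\setminus\{e\}$ and $V\subseteq\widehat I$ as required.

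Conversely, given $g$ and $V$, write $V=\widehat I$. Then $IBI$ is graded over $C_G(g)\cong\Z$, and by \cite{KM} its core does not detect ideals. By Theorem~\ref{thm:uniq} it has a cycle. This is also a cycle in $B$, so Theorem~\ref{thm:nec} applies.
\end{proof}

\end{document}
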